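\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1:}}

\title{\bfseries Secretive Fair Division by Copying Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arunachaleswaran, Barman, and Rathi showed that rent, cake, and indivisible goods can be divided fairly, or approximately so, among $n$ agents even if one of them reveals nothing and chooses first. They prove their rent-division theorem with a strengthened KKM lemma, and they derive their theorem on envy-freeness up to one good (EF1) from it.

We give short, elementary proofs. Make $n$ copies of each known agent, seat $n-1$ copies at each of the $n$ bundles, and eliminate envy cycles by moving the copies. Hall's theorem then yields the EF1 result. Taking the goods to be small coins yields the rent result, for any prescribed total rent and without a fixed-point theorem. The results for quasilinear utilities and for cake cutting follow in a few lines each. A separate greedy argument proves the maximin-share theorem for submodular valuations, with the factor $1/5$ in place of $1/19$.
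\end{abstract}

\section{Introduction}

A division into $n$ shares is \emph{secretive} if, whichever share is taken by an agent with unknown preferences, the other $n-1$ shares can be assigned fairly to the $n-1$ known agents. Secretive envy-free divisions were obtained for cake by Woodall~\cite{Woo80}, and for cake and rent under ordinal preferences by Asada et al.~\cite{AFP18}; see also Frick et al.~\cite{FHM19}. Arunachaleswaran, Barman, and Rathi~\cite{ABR19} developed the theory for cardinal preferences. At the center of their paper are an existence theorem for rent division and the EF1 theorem built on it. We reprove these two theorems, and also the four others that they list as main results. The only outside tools are Hall's theorem, sequential compactness in $\mathbb{R}^n$, and, for quasilinear utilities alone, linear programming.

\head{Rent Division} The existence proof in~\cite{ABR19} applies a KKM lemma for $n-1$ covers of the simplex, due to Asada et al.~\cite{AFP18}. Segal-Halevi~\cite{Seg20} treats a wider class of preferences using the multilabeled Sperner lemma of Meunier and Su~\cite{MS19}. In both proofs the topological lemma does most of the work. We replace it by the fact that a finite acyclic digraph has a source (Theorem~\ref{thm:rent}). For quasilinear utilities, the algorithm in~\cite{ABR19} computes $n$ matchings and then solves a linear program whose feasibility comes from the existence theorem. We show that one transportation problem suffices (Theorem~\ref{thm:quasi}).

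\head{Envy-Free Division of Goods} The EF1 proof in~\cite{ABR19} passes through the rent theorem, the second welfare theorem, and an auxiliary rent instance for each good. Igarashi~\cite{Iga23} proves existence even with connected bundles, by a Sperner-type argument that does not give an efficient algorithm. Our proof is direct and efficient (Theorem~\ref{thm:ef1}). As in~\cite{ABR19}, approximately envy-free cake cutting is a corollary (Theorem~\ref{thm:cake}).

\head{Proportionality and Maximin Shares} Secretive proportional cake cutting already has elementary proofs~\cite{ABR19,Che18}; we include one because it fits the same pattern (Theorem~\ref{thm:prop}). The $1/19$-approximation of maximin shares in~\cite{ABR19} constructs surrogate valuations, checks by cases that they are submodular, and calls the algorithm of Ghodsi et al.~\cite{GHS18}. We need none of these steps, and obtain the factor $1/5$ (Theorem~\ref{thm:mms}). We do not revisit the factor $1/2$ for additive valuations in the appendix of~\cite{ABR19}.

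\head{Techniques and Their Sources} We combine two known arguments, and prove both in full. The first, Lemma~\ref{lem:count}, is the counting step that ends the topological proofs in~\cite{FHM19,MS19,Seg20}: it suffices to spread the known agents evenly over shares that they accept. The second, Lemma~\ref{lem:cycles}, is the envy-cycle elimination of Lipton et al.~\cite{LMMS04}, in the form found by G\"olz et al.~\cite[Theorem~1]{GIMS25} for groups of prescribed sizes, where agents move and bundles stay in place. We modify it only by letting utilities depend on the index of the bundle. Our observation, which to our knowledge is new, is that the second argument, run on copies of the agents, supplies the even spread required by the first. The passage from discrete price steps to a limit is familiar from matching markets~\cite{CK81}, and the use of duality to price assignments is classical~\cite{Gal60}.

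For maximin shares, we keep from~\cite{ABR19} the initial removal of agents with two large goods and the idea of a backup bundle of higher index. The greedy rule and its charging argument are adapted from the bidding strategy of Ben Uziahu and Feige~\cite{BF23}. Lowering the target of an agent who fails is standard~\cite{BK17,GHS18}. The simplification comes from filling two bags per agent directly and letting each remaining agent ignore her one large good, if she has one.

\section{Notation and Preliminaries}

Throughout, $n\ge2$, the known agents are $a\in[n-1]$, and the shares are indexed by $r,s\in[n]$. Each fairness notion specifies which shares of a division an agent \emph{accepts}. The division is \emph{secretive} for that notion if, for every $k\in[n]$, there is a bijection $\pi_k\colon[n-1]\to[n]\setminus\{k\}$ such that each agent $a$ accepts share $\pi_k(a)$.

\subsection{Rent Division}

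Agent $a$ has utility $v_a(r,z)\in\mathbb{R}$ for room $r$ at rent $z\in\mathbb{R}$. A division is a price vector $p\in\mathbb{R}^n$. Under \emph{envy-freeness}, $a$ accepts $r$ if $v_a(r,p_r)\ge v_a(s,p_s)$ for all $s$. The utilities are \emph{bounded} if some $M\ge0$ satisfies
\begin{equation}\label{eq:bounded}
v_a(r,M)<v_a(s,0)\qquad\text{for all } a,r,s.
\end{equation}
They are \emph{quasilinear} if $v_a(r,z)=B_{ar}-z$ for given numbers $B_{ar}$.

\subsection{Division of Goods}

\noindent{\bf Indivisible Goods:} Let $\G$ be a set of $m$ goods. Each known agent has a nonnegative, monotone valuation $v_a\colon2^{\G}\to\mathbb{R}$, given by a value oracle. A division is a partition $(P_1,\dots,P_n)$ of $\G$, with empty parts allowed. Under \emph{EF1}, $a$ accepts $r$ if every nonempty $P_s$ contains a good $g$ with $v_a(P_r)\ge v_a(P_s\setminus\{g\})$. Under \emph{$\alpha$-MMS}, she accepts $r$ if $v_a(P_r)\ge\alpha\mu_a$. Here her \emph{maximin share} $\mu_a$ is the maximum of $\min_i v_a(Q_i)$ over all partitions $(Q_1,\dots,Q_n)$ of $\G$.

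Write $v(g\mid S)=v(S\cup\{g\})-v(S)$. A valuation is \emph{submodular} if $v(g\mid S)\ge v(g\mid T)$ whenever $S\subseteq T$ and $g\notin T$. In that case $v(g\mid S)\le v(\{g\})$ and, by telescoping,
\begin{equation}\label{eq:submod}
v(S\cup Q)\le v(S)+\sum_{g\in Q\setminus S}v(g\mid S).
\end{equation}

\head{Cake} Each known agent has a nonnegative, additive, atomless valuation $v_a$ on $[0,1]$ of total value $1$. In the Robertson--Webb model, a query asks an agent to evaluate an interval or to mark an initial part of it with a specified fraction of its value. A division is a partition $(P_1,\dots,P_n)$ into finite unions of intervals. Under \emph{$\varepsilon$-envy-freeness}, $a$ accepts $r$ if $v_a(P_r)\ge v_a(P_s)-\varepsilon$ for all $s$. Under \emph{proportionality}, she accepts $r$ if $v_a(P_r)\ge1/n$.

\subsection{A Framework of Copies and Seats}

For a set $A$ of known agents, let $\Gamma(A)$ be the set of shares accepted by some member of $A$. A division is secretive provided that
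\begin{equation}\label{eq:hall}
|\Gamma(A)|>|A|\qquad\text{for every nonempty }A\subseteq[n-1].
\end{equation}
Indeed, after share $k$ is deleted, each set $A$ still accepts at least $|A|$ shares, so Hall's marriage theorem gives $\pi_k$.

Call a nonnegative $(n-1)\times n$ matrix \emph{balanced} if each row sums to $n$ and each column sums to $n-1$. Make $n$ \emph{copies} of each known agent. A \emph{seating} distributes these $n(n-1)$ copies among the $n$ shares, with exactly $n-1$ at each share. Copies of the same agent may sit together.

\begin{lemma}\label{lem:count}
A division is secretive if there is a balanced matrix $x$ such that $a$ accepts $r$ whenever $x_{ar}>0$. In particular, it is secretive if some seating puts every copy at a share that its agent accepts.
\end{lemma}

\begin{proof}
The rows in $A$ have total weight $n|A|$, all of it in the columns $\Gamma(A)$. Hence $n|A|\le(n-1)|\Gamma(A)|$, which gives~\eqref{eq:hall}. For a seating, let $x_{ar}$ count the copies of $a$ at $r$.
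\end{proof}

The next lemma constructs seatings. In it, $u_a(r,S)$ is the utility of a copy of $a$ seated at share $r$ when that share holds the goods $S$. The copies at a share do not split its goods; each evaluates the whole bundle.

\begin{lemma}\label{lem:cycles}
Let $\G$ be a finite set, and let each $u_a(r,\cdot)\colon2^{\G}\to\mathbb{R}$ be nondecreasing under inclusion. In time polynomial in $n$ and $|\G|$, one can find a partition $(P_1,\dots,P_n)$ of $\G$ and a seating with the following property. Every nonempty $P_s$ contains a good $g$ such that
\[
u_a(r,P_r)\ge u_a(s,P_s\setminus\{g\})\qquad\text{whenever a copy of $a$ sits at $r$.}
\]
\end{lemma}

\begin{proof}
Start with empty bundles and any seating. A copy of $a$ at $r$ \emph{envies} $s$ if $u_a(s,P_s)>u_a(r,P_r)$; in that case draw an arc $r\to s$. Repeat the following until all goods are placed.
\begin{itemize}
\item If some share has no incoming arc, add an unplaced good to it.
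\item Otherwise there is a directed cycle. For each arc $r\to s$ of the cycle, move one copy that envies $s$ from $r$ to $s$. Every share still has $n-1$ copies.
\end{itemize}
A step of the second kind leaves the bundles unchanged and makes each moved copy strictly better off. It therefore reduces the number of pairs (copy, envied share), so at most $n^3$ such steps occur in a row.

No step lowers the utility of any copy. Let $g$ be the last good added to the final bundle $P_s$. Just before it was added, nobody envied $s$. So every copy of every agent $a$ had utility at least $u_a(s,P_s\setminus\{g\})$ at that time, and still does at the end.
\end{proof}

\section{Main Results}

The following six statements include the six main results of~\cite{ABR19}, in the same order. Theorem~\ref{thm:rent} also allows the total rent to be prescribed, and Theorem~\ref{thm:mms} has a better constant.

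\head{Rent Division} These results are proved in Section~\ref{sec:rent}.

\begin{restatable}{theorem}{ThmRent}\label{thm:rent}
Suppose that the utilities $v_a(r,\cdot)$ of the known agents are continuous, nonincreasing, and bounded. Then, for every $R\in\mathbb{R}$, there is a secretive envy-free price vector $p\in\mathbb{R}^n$ with $\sum_r p_r=R$.
\end{restatable}

\begin{restatable}{theorem}{ThmQuasi}\label{thm:quasi}
For quasilinear utilities, a nonnegative secretive envy-free price vector can be found in polynomial time.
\end{restatable}

\head{Envy-Free Division of Goods} These results are proved in Section~\ref{sec:envy}.

\begin{restatable}{theorem}{ThmEFone}\label{thm:ef1}
For nonnegative, monotone valuations, a secretive EF1 partition exists and can be found in polynomial time.
\end{restatable}

\begin{restatable}{theorem}{ThmCake}\label{thm:cake}
In the Robertson--Webb model, a secretive $\varepsilon$-envy-free division of the cake can be found in time polynomial in $n$ and $1/\varepsilon$.
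\end{restatable}

\head{Proportionality and Maximin Shares} These results are proved in Section~\ref{sec:share}.

\begin{restatable}{theorem}{ThmProp}\label{thm:prop}
In the Robertson--Webb model, a secretive proportional division of the cake into $n$ intervals can be found in polynomial time.
\end{restatable}

\begin{restatable}{theorem}{ThmMMS}\label{thm:mms}
For nonnegative, monotone, submodular valuations, a secretive $1/5$-MMS partition exists and can be found in polynomial time.
\end{restatable}

\section{Secretive Rent Division}\label{sec:rent}

\subsection{Existence}

We start every room at rent $M$ and distribute the excess as rebates, one coin at a time.

\ThmRent*

\begin{proof}
Increasing $M$ preserves~\eqref{eq:bounded}, so assume that $M>\max\{R,0\}$. For a positive integer $N$, let $\G$ consist of $N$ coins, each worth $\delta=(nM-R)/N>0$. Apply Lemma~\ref{lem:cycles} with $u_a(r,S)=v_a(r,M-\delta|S|)$, and set $p_r=M-\delta|P_r|$. The vector $p$ lies in the compact set $\{p:\sum_rp_r=R,\ \max_rp_r\le M\}$, and
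\[
v_a(r,p_r)\ge v_a(s,p_s+\delta)\qquad\text{whenever a copy of $a$ sits at $r$ and $p_s<M$.}
\]
There are finitely many seatings. So we may let $N\to\infty$ along a subsequence on which the seating is fixed and $p$ converges to some $p^*$ in the same set. If $p^*_s<M$, then eventually $p_s<M$. By continuity,
\begin{equation}\label{eq:limit}
v_a(r,p^*_r)\ge v_a(s,p^*_s)\qquad\text{whenever a copy of $a$ sits at $r$ and $p^*_s<M$.}
\end{equation}

Suppose that $p^*_r=M$ for some $r$. The other rents sum to $R-M<0$, so some $p^*_s$ is negative. For an agent $a$ with a copy at $r$, inequality~\eqref{eq:limit} gives $v_a(r,M)\ge v_a(s,p^*_s)\ge v_a(s,0)$, contrary to~\eqref{eq:bounded}. Thus every rent is below $M$, and~\eqref{eq:limit} says that every copy sits at a room its agent accepts. By Lemma~\ref{lem:count}, $p^*$ is secretive.
\end{proof}

\subsection{An Algorithm for Quasilinear Utilities}

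\ThmQuasi*

\begin{proof}
Maximize $\sum_{a,r}B_{ar}x_{ar}$ over balanced matrices $x$. This linear program is bounded, and the all-ones matrix is feasible. Its dual is
\[
\min\ \ n\sum_a y_a+(n-1)\sum_r p_r\qquad\text{subject to}\quad y_a+p_r\ge B_{ar}\ \text{ for all }a,r.
\]
Compute optimal solutions $x$ and $(y,p)$. If $x_{ar}>0$, complementary slackness gives $B_{ar}-p_r=y_a\ge B_{as}-p_s$ for all $s$. So $p$ is secretive by Lemma~\ref{lem:count}. Subtracting $\min_r p_r$ from every rent changes no preference and makes the rents nonnegative.
\end{proof}

\section{Secretive Envy-Free Division of Goods}\label{sec:envy}

\subsection{EF1 for Indivisible Goods}

\ThmEFone*

\begin{proof}
Apply Lemma~\ref{lem:cycles} with $u_a(r,S)=v_a(S)$. Its conclusion says that every copy sits at a share its agent accepts under EF1. Now apply Lemma~\ref{lem:count}.
\end{proof}

\subsection{Approximately Envy-Free Cake Cutting}

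We use the same discretization as~\cite{LMMS04,ABR19}.

\ThmCake*

\begin{proof}
Let each known agent mark a division of the cake into $\lceil1/\varepsilon\rceil$ intervals of equal value, and cut at all the marks. This gives at most $n\lceil1/\varepsilon\rceil$ pieces, each worth at most $\varepsilon$ to every known agent. Apply Theorem~\ref{thm:ef1} with these pieces as the goods. Envy that disappears on removing one piece is at most $\varepsilon$.
\end{proof}

\section{Secretive Proportional and Maximin Division}\label{sec:share}

\subsection{Proportional Cake Cutting}

We apply to the copies a moving-knife argument in the style of Dubins and Spanier~\cite{DS61}. For a related guarantee for groups of prescribed sizes, see~\cite{KSV20}.

\ThmProp*

\begin{proof}
Let each known agent $a$ mark points $0=z_{a,0}<\dots<z_{a,n}=1$ that split the cake into intervals of value $1/n$. Put $c_0=0$. For $r=1,\dots,n$, seat at share $r$ the $n-1$ unseated copies with the smallest marks $z_{a,r}$, and let $c_r$ be the largest of these $n-1$ marks. Note that $c_n=1$.

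Consider a copy of $a$ seated at $r$. Either $r=1$ or the copy was passed over in round $r-1$, so $c_{r-1}\le z_{a,r-1}<z_{a,r}\le c_r$. Hence the cuts increase, and $P_r=[c_{r-1},c_r]$ is worth at least $1/n$ to $a$. Lemma~\ref{lem:count} completes the proof.
\end{proof}

\subsection{Maximin Shares under Submodular Valuations}

Algorithm~\ref{alg:mms} takes a target $t_a\ge0$ for each known agent. A good $g$ is \emph{large} for $a$ if $v_a(\{g\})\ge t_a$, and \emph{small} otherwise. A bag of goods $S$ owned by $a$ is \emph{open} if $v_a(S)<t_a$. In particular, the owner of an open bag has a positive target.

\begin{algorithm}[ht]
\caption{Greedy Filling of Two Bags per Agent}\label{alg:mms}
\begin{algorithmic}[1]
\STATE While some remaining known agent $a$ finds at least two remaining goods large, let $P_a$ consist of one of them, and remove $a$ and that good.
\STATE Give each remaining known agent two empty bags. While possible, choose an agent $a$, an open bag $S$ of hers, and an unplaced good $g$ that is small for her, so as to maximize $v_a(g\mid S)/t_a$. Put $g$ into $S$, and call this ratio the \emph{price} $c(g)$.
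\STATE If some bag is still open, report its owner and stop.
\STATE Otherwise, let $P_a$ be the first bag of each agent $a$ from Step~2. Let $P_n$ consist of all goods outside $P_1\cup\dots\cup P_{n-1}$, and return $(P_1,\dots,P_n)$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:report}
If Algorithm~\ref{alg:mms} reports agent $a$, then $\mu_a<(5-2/n)\,t_a$.
\end{lemma}

\begin{proof}
Let $S$ be a bag of $a$ that is open at the end, and let $q\in[n-1]$ be the number of agents in Step~2. Step~1 removed $n-1-q$ goods, and at most one surviving good is large for $a$. Hence a maximin partition for $a$ has $q$ parts $Q_1,\dots,Q_q$ that contain only surviving goods that are small for her.

Since $S$ stayed open, all goods in these parts were put into bags. When a good $g\in Q_i\setminus S$ was placed, adding it to the bag $S$ was an available choice. The greedy rule and submodularity thus give $c(g)\ge v_a(g\mid S)/t_a$.

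The prices in any one bag sum to less than $2$. Indeed, those before the last telescope to less than $1$ because the bag was still open, and the last is less than $1$ because the good is small for the owner. There are $2q-1$ bags besides $S$, and prices are nonnegative. So~\eqref{eq:submod} gives
\[
q\mu_a\le\sum_{i=1}^q v_a(S\cup Q_i)
\le q\,v_a(S)+t_a\sum_{i=1}^q\ \sum_{g\in Q_i\setminus S}c(g)
<q\,t_a+2(2q-1)\,t_a .
\]
Therefore $\mu_a<(5-2/q)\,t_a\le(5-2/n)\,t_a$.
\end{proof}

\ThmMMS*

\begin{proof}
If $m<n$, then $\mu_a=v_a(\emptyset)$ and any partition works. Otherwise let $w_a$ be the $n$th largest of the values $v_a(\{g\})$. Then $w_a\le\mu_a\le m w_a$. For the first inequality, put the $n$ best goods in different parts. For the second, some part of any partition avoids the $n-1$ best goods, and that part is worth at most $mw_a$ by monotonicity and submodularity.

Start with $t_a=mw_a$ and run Algorithm~\ref{alg:mms}. Whenever it reports an agent, multiply her target by $1-\frac{2}{5n}$ and run it again. By Lemma~\ref{lem:report}, we have $t_a\ge\mu_a/5\ge w_a/5$ throughout. An agent with $w_a=0$ has target $0$ and is never reported. Any other agent is reported at most $\frac{5n}{2}\ln(5m)$ times. So a partition is returned in polynomial time.

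Renumber the known agents, together with their bundles, so that those removed in Step~1 come first, in order of removal. Each agent $a$ values $P_a$ at $t_a$ or more. She also values some bundle of higher index at $t_a$ or more. If she was removed in Step~1, this is the bundle containing her second large good; otherwise it is $P_n$, which contains her second bag. Since $t_a\ge\mu_a/5$, she accepts both bundles. Thus, for every nonempty $A\subseteq[n-1]$, the set $\Gamma(A)$ contains $A$ and an index greater than $\max A$. This is~\eqref{eq:hall}.
\end{proof}

\end{document}
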